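\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[Optimal Hamilton covers: a short proof]{A short proof of the optimal Hamilton cover theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hefetz, K\"uhn, Lapinskas and Osthus proved that for $\log^{117}n/n\le p\le 1-n^{-1/8}$ the edges of $G\sim G_{n,p}$ can a.a.s.\ be covered by $\lceil\Delta(G)/2\rceil$ Hamilton cycles. We give a short, self-contained proof that works whenever $np(1-p)/\log^5n\to\infty$. It uses no result on packing Hamilton cycles and quotes only a standard tail bound for the binomial distribution.
\end{abstract}

\maketitle

\section{Introduction}

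At least $\lceil\Delta(G)/2\rceil$ Hamilton cycles are needed to cover the edges of a graph $G$. We give a new proof that this bound is asymptotically almost surely (a.a.s.) attained by the binomial random graph.

\begin{theorem}\label{main}
If $np(1-p)/\log^5 n\to\infty$, then a.a.s.\ the edges of $G\sim G_{n,p}$ can be covered by $\lceil\Delta(G)/2\rceil$ Hamilton cycles of $G$.
\end{theorem}

If $\log^{117}n/n\le p\le 1-n^{-1/8}$, then $np(1-p)\ge\frac12\min\{\log^{117}n,\,n^{7/8}\}$. So Theorem~\ref{main} contains the full theorem of Hefetz, K\"uhn, Lapinskas and Osthus~\cite{HKLO}.

\subsection*{Previous work}
Glebov, Krivelevich and Szab\'o~\cite{GKS} showed that $(1+o(1))np/2$ cycles suffice for $p\ge n^{-1+\varepsilon}$. The exact result in~\cite{HKLO} rests on three successive applications of the main technical lemma of Knox, K\"uhn and Osthus~\cite{KKO} on packing Hamilton cycles. It also uses Tutte's $f$-factor theorem and the Hamiltonicity criterion of~\cite{HKS}.

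Dragani\'c, Glock, Munh\'a Correia and Sudakov~\cite{DGMS} gave a different proof for $C\log n/n\le p\le n^{-2/3}$. They start from the optimal packing theorem (see~\cite{KKO,KS}), and cover the remaining edges using Alon's asymptotic bound on linear arboricity, a theorem on disjoint paths in expanders, and~\cite{HKS}.

The strongest known statement is due to Dragani\'c and Krivelevich~\cite{DK}. It covers $(\log n+\log\log n+\omega(1))/n\le p\le 1-\omega(1)/n^2$. They treat the two ends of this range, and quote~\cite{HKLO,DGMS} for the middle. Thus, to our knowledge, all previous proofs in the range of~\cite{HKLO} depend on the machinery for optimal packings.

\subsection*{What is new}
Our contribution is the proof; the statement of Theorem~\ref{main} is contained in~\cite{DK}. We never construct edge-disjoint Hamilton cycles or regular subgraphs, and one argument handles the whole range. It has three independent ingredients, all proved below.
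\begin{enumerate}
\item Every $n$-vertex graph decomposes into $\Delta/2+O(\log^2n)$ linear forests.
\item A linear forest in $G_{n,p}$ extends to a Hamilton cycle if its edges avoid a \emph{reservoir}, a small set in which every vertex has $\Omega(\log^2n)$ neighbours.
\item The largest degree of $G_{n,p}$ exceeds all others by a large multiple of $\log^2n$.
\end{enumerate}
The main new point is to decompose first and only then clear a very small random reservoir for each forest. This displaces just $O(\log^2n)$ edges at each vertex, and (3) leaves enough spare cycles to cover them.

The ingredients draw on earlier ideas. Statement (1) is a weak form of the bound $\Delta/2+O(\log n)$ of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM}, and a reader willing to quote that bound can skip Section~\ref{s:forests}. Our Lemma~\ref{tokens} adapts their key lemma and its proof to irregular graphs, which lets us replace their randomised iteration by a short potential argument. For (2) we use P\'osa's rotations~\cite{Posa}, with a union bound in the spirit of~\cite{LS}. Extending linear forests through reservoirs (of linear size) and greedily reinserting leftover edges both appear in~\cite{DGMS,DK}. The degree gap (3) is classical~\cite[Chapter~3]{Bol}, and it is also exploited in~\cite{HKLO}.

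\subsection*{Conventions}
Throughout, $n$ is large and $L=\log n$ is the natural logarithm. A \emph{linear forest} is a graph whose components are paths, possibly single vertices. We use the Chernoff--Bernstein bound: if $X$ is binomial with variance at most $\nu$, then
\begin{equation}\label{chernoff}
\PP(|X-\EE X|\ge t)\le 2\exp\Big(-\frac{t^2}{2\nu+2t/3}\Big)\qquad(t>0).
\end{equation}

\section{Decomposing a graph into linear forests}\label{s:forests}

Let $H$ be a graph and let $r\ge\Delta(H)$ be a positive real number. Put
\[
\mu(v)=8+2(r-d_H(v)),\qquad \mu(S)=\sum_{v\in S}\mu(v).
\]
In this section, linear forests of $H$ are spanning. Given such a forest $F$, place $2-d_F(v)$ \emph{tokens} on each vertex $v$. Every path carries exactly two tokens, so:
\begin{itemize}
\item[$(*)$] If $u$ carries a token, then of any two tokens on $N_H(u)$, at least one lies outside the path containing $u$.
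\end{itemize}

Now let $F$ be a \emph{maximum} linear forest, that is, one with as many edges as possible. Declare some tokens \emph{free} and the others \emph{frozen}. Suppose that $v$ carries a free token, $uw\in E(F)$, and $uv$ is an edge of $H$ joining two different paths of $F-uw$. A \emph{move} replaces $F$ by the maximum linear forest $F-uw+uv$ and takes the token from $v$ to $w$. We allow the trivial move with $v=w$. Let $C$ be the set of vertices that carry a free token after some, possibly empty, sequence of moves.

\begin{lemma}\label{tokens}
If $\ell$ tokens are free, then $r\ell\le\mu(C)$.
\end{lemma}

\begin{proof}
Two facts hold along any sequence of moves.
\begin{itemize}
\item[(a)] The number of forest-neighbours that a vertex has in $C$ changes only when a token leaves or reaches that vertex.
\item[(b)] While $v$ carries a free token, every $u\in N_H(v)$ has a forest-neighbour in $C$.
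\end{itemize}
For (a), note that in a move $u$ exchanges the neighbour $w\in C$ for $v\in C$. For (b), if $u$ lies on the path of $v$, let $w$ be its neighbour in the direction of $v$. Otherwise let $w$ be any forest-neighbour of $u$; one exists by maximality. In both cases a move takes the token to $w$, so $w\in C$.

We use induction on $\ell$, the case $\ell=0$ being trivial. Put $a(u)=|N_H(u)\cap C|$ and $b(u)=|N_F(u)\cap C|$.

\smallskip\noindent
\emph{Case 1: some $u$ has $a(u)\ge r/4$ and satisfies $u\in C$ or $b(u)\le1$.}
If $u\in C$, bring a free token to $u$ and freeze it. Then, whether or not $u\in C$, bring a free token to $N_H(u)$ and freeze it, if this is possible. Since $a(u)>0$, we have frozen one or two tokens.

We claim that no remaining free token can reach $N_H(u)$. Otherwise we reach a forest $F'$ with two originally free tokens on $N_H(u)$. By $(*)$ and maximality, $u$ carries no token in $F'$. Hence $u\notin C$, and so $b(u)\le1$. By (a), one of the two $F'$-neighbours of $u$, say $w$, lies outside $C$. But $(*)$, applied to $F'-uw$, gives a move taking one of the two originally free tokens to $w$. This contradicts $w\notin C$.

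So the set $C'$ that the remaining free tokens can reach lies in $C\setminus N_H(u)$. By induction,
\[
\mu(C)\ge\mu(C')+8a(u)\ge r(\ell-2)+2r=r\ell .
\]

\smallskip\noindent
\emph{Case 2: there is no such $u$.}
Every $u\notin C$ satisfies $a(u)\le rb(u)/2$. Indeed, this is trivial if $b(u)=2$ and follows from the case assumption if $b(u)=1$. If $b(u)=0$, then $a(u)=0$ by (a) and (b).

Next, every edge $uv$ of $H[C]$ has an end with $b\ge1$. To see this, take a shortest sequence of moves after which $u$ or $v$, say $v$, carries a free token. No token has left or reached $u$, so $b(u)\ge1$ by (a) and (b). As $a<r/4$ on $C$, we get $\sum_{u\in C}a(u)=2e(H[C])\le\frac r2\sum_{u\in C}b(u)$. Altogether,
\[
\sum_{v\in C}d_H(v)=\sum_u a(u)\le\frac r2\sum_u b(u)=\frac r2\sum_{v\in C}d_F(v)\le\frac r2(2|C|-\ell).
\]
Thus $r\ell\le2\sum_{v\in C}(r-d_H(v))\le\mu(C)$.
\end{proof}

\begin{proposition}\label{forests}
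For large $n$, the edges of every $n$-vertex graph $H$ can be partitioned into at most $\Delta(H)/2+10L^2$ linear forests.
\end{proposition}

\begin{proof}
Define
\[
r=r(H)=\log\sum_v e^{d_H(v)},\qquad \pi(v)=e^{d_H(v)-r}.
\]
Then $\Delta(H)\le r\le\Delta(H)+L$, and $\pi$ is a probability distribution. Its entropy $\sum_v\pi(v)(r-d_H(v))$ is at most $L$.

Give a token on $v$ the weight $\pi(v)$. Choose a maximum linear forest $F$ whose nondecreasing list of token weights is lexicographically least. For $\tau\ge0$, declare free exactly the tokens of weight greater than $\tau$. None of them can reach a vertex with $\pi\le\tau$, since this would give a smaller list. So Lemma~\ref{tokens} yields
\[
r\sum_{v:\,\pi(v)>\tau}(2-d_F(v))\le\sum_{v:\,\pi(v)>\tau}\mu(v).
\]
Integrating over $\tau\ge0$ gives $r\sum_v\pi(v)(2-d_F(v))\le\sum_v\pi(v)\mu(v)\le8+2L$. Since $e^j\le1+4j$ for $j\in\{0,1,2\}$, it follows that
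\[
r(H-E(F))=r-2+\log\sum_v\pi(v)e^{2-d_F(v)}\le r-2+\frac{9L}{r}.
\]

Remove linear forests in this way for as long as $r\ge9L$. Suppose this takes $m$ steps, and let $r_0,\dots,r_m$ be the successive values of $r$. Each step lowers $r$ by at least $1$, so $\sum_{i<m}1/r_i\le\sum_{1\le j\le n+L}1/j\le2L$. Therefore
\[
0\le r_m\le\Delta(H)+L-2m+18L^2 .
\]
The remaining graph has maximum degree less than $9L$, so it splits greedily into at most $18L$ matchings. In total we use at most $m+18L\le\Delta(H)/2+10L^2$ linear forests.
\end{proof}

\section{Extending a linear forest to a Hamilton cycle}

From now on, $p$ is as in Theorem~\ref{main} and $s=L^2/p$. Write $G=G_1\cup G_2$, where $G_1,G_2$ are independent copies of $G_{n,p'}$ on the vertex set $V$ and $(1-p')^2=1-p$. Note that $p/2\le p'\le p$. Call $R\subseteq V$ a \emph{reservoir} if $|R|\le2s$ and every vertex of $V$ has at least $L^2/4$ neighbours in $R$ in the graph $G_1$.

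\begin{proposition}\label{extend}
A.a.s., for every reservoir $R$, every linear forest $F\subseteq G$ with no edge meeting $R$ lies in a Hamilton cycle of $G$.
\end{proposition}

\begin{proof}
Consider triples $(T,M,B)$, where $T\subseteq V$ has size at most $3s$, $M$ is a matching in the complete graph on $T$, and $B$ is a set of at most $3s$ pairs from $T$. Call a path or cycle in $G_1[T]\cup M\cup B$ \emph{proper} if it contains every edge of $M$ that meets it. Let $Q(T,M,B)$ be the set of pairs that are the two ends of a longest proper path. A.a.s.\ the following hold.
\begin{itemize}
\item[(P1)] Every nonempty $U\subseteq V$ with $|U|\le s/100$ spans fewer than $|U|L^2/24$ edges of $G_1$.
\item[(P2)] Any two disjoint sets of size at least $s/100$ are joined by an edge of $G_1$.
\item[(P3)] Every set $Q(T,M,B)$ of size at least $s^2/10^6$ contains an edge of $G_2$.
\end{itemize}
Indeed, a given set of size $j\le s/100$ spans at least $m=\lceil jL^2/24\rceil$ edges with probability at most $(ej^2p/(2m))^m\le2^{-m}$, and $\sum_{j\ge1}n^j2^{-jL^2/24}=o(1)$. With $j=\lceil s/100\rceil$, (P2) fails with probability at most $n^{2j}e^{-pj^2/2}=o(1)$. For (P3), condition on $G_1$, which determines all the sets $Q(T,M,B)$. There are $n^{O(s)}$ triples, so the failure probability is at most $n^{O(s)}e^{-\Omega(ps^2)}=e^{O(sL)-\Omega(sL^2)}=o(1)$. The rest of the proof is deterministic.

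\smallskip\noindent
\emph{Reduction to a small set.}
Given $R$ and $F$, extend $E(F)$ to an edge-maximal spanning linear forest of $G-R$. Choosing one end of each of its paths gives an independent set, so by (P2) there are at most $s/2$ paths. Let $T$ consist of $R$ and the ends of these paths, so $|T|\le3s$. Let $M$ join the two ends of each nontrivial path. No edge of $M$ meets $R$.

It suffices to find, for some $B\subseteq E(G_2)$, a proper cycle through all of $T$. Replacing each edge of $M$ by its path then gives the required Hamilton cycle. Note that $G_1[T]$ has minimum degree at least $L^2/4$. By (P1) each of its components has more than $s/100$ vertices, so by (P2) it is connected.

\smallskip\noindent
\emph{Rotation.}
We show that $|Q(T,M,B)|\ge s^2/10^6$ for every $B$. Suppose that $y\dots uu^+\dots z$ is a longest proper path, $u\in R$ and $uz\in E(G_1)$. Since $uu^+\notin M$, the path $y\dots uz\dots u^+$ is also a longest proper path. We call this a \emph{rotation at $u$}; it is trivial if $u^+=z$.

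Fix a longest proper path $P$ and one of its ends, $y$. Let $S$ be the set of other ends of the paths obtained from $P$ by zero or more rotations. Let $U$ consist of $S$ and the neighbours of $S$ along $P$, so that $|U|\le3|S|$.

We claim that if $z\in S$, then every $G_1$-neighbour $u\in R$ of $z$ lies in $U$. Let $P'$ be a rotated path ending at $z$. The vertex $u$ lies on $P'$, as otherwise we could append it. Rotating at $u$ shows that a $P'$-neighbour of $u$ lies in $S$. Now every edge removed in a rotation has an end in $S$. So if $u\notin U$, then no edge of $P$ at $u$ was removed, and $u$ has the same neighbours on $P'$ as on $P$. One of them lies in $S$, which contradicts $u\notin U$.

Hence $U$ spans at least $|S|L^2/8\ge|U|L^2/24$ edges of $G_1$, and (P1) gives $|S|>s/300$. Repeating the argument with each $z\in S$ as the fixed end gives $|Q(T,M,B)|\ge\frac12(s/300)^2\ge s^2/10^6$.

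\smallskip\noindent
\emph{Extension.}
Start with $B=\emptyset$. By (P3), we can add to $B$ an edge of $G_2$ that closes a longest proper path into a proper cycle $Z$. If $Z$ does not span $T$, take an edge $uv$ of $G_1[T]$ with $u\in V(Z)$ and $v\notin V(Z)$. Delete an edge of $Z$ at $u$ that is not in $M$. Append $uv$, and then the edge of $M$ at $v$ if there is one; its other end is not on $Z$, because $Z$ is proper. This gives a longer proper path, and we repeat. Within $|T|\le3s$ rounds we obtain a proper cycle spanning $T$.
\end{proof}

\section{The degree gap}

\begin{lemma}\label{gap}
A.a.s.\ a vertex $x$ of maximum degree in $G$ satisfies $\Delta(G-x)\le\Delta(G)-100L^2$.
\end{lemma}

\begin{proof}
Let $X\sim\mathrm{Bin}(n-1,p)$ and $f(j)=\PP(X=j)$. Put
\[
\sigma=\sqrt{np(1-p)},\qquad K=np+3\sigma\sqrt L,\qquad h=\lfloor\sigma/\sqrt L\rfloor .
\]
Our assumption on $p$ gives $h/L^2\to\infty$ and $K+h<n-2$. By \eqref{chernoff}, a.a.s.\ $\Delta(G)\le K$. For integers $0\le j\le K+h$,
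\[
1-\frac{f(j+1)}{f(j)}=\frac{j+1-np}{(j+1)(1-p)}\le\frac{4\sigma\sqrt L}{\sigma^2}\le\frac4h .
\]
So for $0\le j\le K$ and $2\le i\le h+1$ we have $f(j+i)\ge(1-4/h)^{h+1}f(j)\ge f(j)/100$. Summing over $i$ gives $f(j)\le(100/h)\,\PP(X\ge j+2)$.

For a fixed vertex $v$, the degree $d(v)$ is distributed as $X$ and is independent of $D_v=\Delta(G-v)$. Conditioning on $D_v$, we obtain
\[
\PP\big(D_v\le d(v)\le\min\{K,\,D_v+100L^2\}\big)\le O(L^2/h)\cdot\PP\big(d(v)\ge D_v+2\big).
\]
The event on the right makes $v$ the unique vertex of maximum degree, so these events are disjoint for different $v$. Summing over $v$ shows that a.a.s.\ the event on the left occurs for no vertex. Since a.a.s.\ $D_x\le d(x)\le K$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix $G_1,G_2$ satisfying the conclusions of Proposition~\ref{extend} and Lemma~\ref{gap}, and also $\delta(G_1)\ge0.4np$ and $k:=\lceil\Delta(G)/2\rceil\le np$. The last two conditions hold a.a.s.\ by \eqref{chernoff}. Let $x$ be the vertex of maximum degree. By Proposition~\ref{forests}, the edges of $G-x$ can be partitioned into linear forests $F_1,\dots,F_t$, where
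\[
t\le\tfrac12(\Delta(G)-100L^2)+10L^2\le k-40L^2 .
\]
Call the indices $t<i\le k$ \emph{spare}, and let $F_i$ have no edges for these $i$.

\smallskip\noindent
\emph{Choosing reservoirs.}
Cover $N_G(x)$ by $k$ two-element subsets, with each vertex in at most two of them. List these pairs in uniformly random order as $\{y_1,z_1\},\dots,\{y_k,z_k\}$. Independently, form sets $W_1,\dots,W_k\subseteq V$ by putting each vertex into each set independently with probability $\rho=s/n=L^2/(np)$. Say that $i$ is \emph{bad} for a vertex $v$ if $v$ or one of its $F_i$-neighbours lies in $W_i\cup\{y_i,z_i\}$. We claim that with probability $1-o(1)$,
\begin{itemize}
\item[(i)] each $R_i=W_i\setminus\{x,y_i,z_i\}$ is a reservoir, and
\item[(ii)] at most $5L^2$ indices are bad for each vertex.
\end{itemize}
We have $\EE|W_i|=s\ge L^2$, and each vertex has at least $0.4L^2$ $G_1$-neighbours in $W_i$ in expectation. So (i) follows from \eqref{chernoff} and a union bound over $O(n^2)$ events, each of probability $e^{-\Omega(L^2)}$.

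For (ii), fix $v$. The number of indices that are bad because of $W_i$ is stochastically dominated by $\mathrm{Bin}(k,3\rho)$, whose mean is at most $3L^2$. It therefore exceeds $4L^2$ with probability $e^{-\Omega(L^2)}$. Also, for each $i$, at most six of the $k$ pairs would make $i$ bad for $v$. The probability that at least $j=\lceil L^2\rceil$ indices receive such a pair is at most
\[
\binom kj\frac{6^j}{k(k-1)\cdots(k-j+1)}=\frac{6^j}{j!}=e^{-\Omega(L^2)} .
\]
A union bound over $v$ proves (ii). Fix an outcome satisfying (i) and (ii).

\smallskip\noindent
\emph{Clearing the reservoirs.}
Delete from each $F_i$ all edges that meet $W_i\cup\{y_i,z_i\}$. If $F_i$ loses an edge at $v$, then $i$ is bad for $v$. So at most $10L^2$ edges are deleted at each vertex.

Reinsert the deleted edges one at a time. Put $uv$ into a forest $F_i$ such that $i$ is spare, $i$ is bad for neither $u$ nor $v$, and $F_i$ has no edge at $u$ or $v$ so far. (Badness always refers to the original forests.) These conditions exclude at most $10L^2+20L^2$ of the at least $40L^2$ spare indices, so such an $i$ always exists.

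Now $F_1,\dots,F_k$ are linear forests partitioning $E(G-x)$, and no edge of $F_i$ meets $W_i\cup\{x,y_i,z_i\}$. Hence $F_i+xy_i+xz_i$ is a linear forest with no edge meeting the reservoir $R_i$. By Proposition~\ref{extend}, it lies in a Hamilton cycle of $G$. These $k=\lceil\Delta(G)/2\rceil$ Hamilton cycles cover every edge of $G$. \qed

\end{document}
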